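\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{con}{Conventions}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wh}{\widehat}

\title[Adelic Mordell--Lang over finitely generated fields]{Adelic points on subvarieties of tori and abelian varieties: local-global principles over finitely generated fields}
\author{Claude}
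\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a subvariety of a product of a torus and an abelian variety, and let $\Gamma$ be a finitely generated group of points. Over global fields, conjectures going back to Skolem and Scharaschkin predict that $X\cap\Gamma$ is cut out by congruences. We prove this over finitely generated fields of characteristic zero whenever $\Gamma$ is constant-free, and whenever $X$ is a non-isotrivial curve. The first case includes all subvarieties of abelian varieties without isotrivial factors. For arbitrary $X$ and $\Gamma$, we reduce the problem to finitely many instances over number fields, where it remains open. The proofs combine the differential algebra of Buium, Hrushovski and Pillay--Ziegler with $p$-adic logarithms, the Manin--Mumford theorem and Kummer theory.
\end{abstract}

\maketitle

\section{Introduction}

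We study whether congruences detect which points of a finitely generated group lie on a given variety. Let $L$ be an algebraically closed field of characteristic zero. A semiabelian variety is \emph{almost split} if it is isogenous to the product of a torus and an abelian variety. A \emph{triple} $(G,X,\Gamma)$ over $L$ consists of an almost split semiabelian variety $G$, a closed subvariety $X\subset G$, and a finitely generated subgroup $\Gamma\subset G(L)$.

A \emph{model} of the triple consists of a finitely generated subring $R\subset L$, a semiabelian $R$-scheme $\mathcal G$ with $\mathcal G_L=G$ and $\Gamma\subset\mathcal G(R)$, and a closed subscheme $\mathcal X\subset\mathcal G$ with $\mathcal X_L=X$. For each maximal ideal $\m\subset R$, the group $\mathcal G(\wh R_\m)$ is profinite. It therefore receives a continuous homomorphism $\gamma\mapsto\gamma_\m$ from the profinite completion $\wh\Gamma$.

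\begin{definition}
The \emph{adelic set} $\Ad(X,\Gamma)$ is the set of $\gamma\in\wh\Gamma$ such that, for some model, $\gamma_\m\in\mathcal X(\wh R_\m)$ for all $\m$. The triple has the \emph{adelic Mordell--Lang property} if $\Ad(X,\Gamma)$ is the closure of $X\cap\Gamma$ in $\wh\Gamma$.
\end{definition}

The closure of $X\cap\Gamma$ is always contained in $\Ad(X,\Gamma)$. If the property holds, then for every model we have
\[
\mathcal X(\wh R)\cap\overline\Gamma=\overline{X\cap\Gamma}\quad\text{in }\mathcal G(\wh R),\qquad\text{where }\wh R=\prod_\m\wh R_\m .
\]
By compactness, it also gives a Hasse principle: if $X\cap\Gamma$ is empty, then there is an ideal $I\subset R$ of finite index such that the image of $\Gamma$ in $\mathcal G(R/I)$ misses $\mathcal X(R/I)$.

We call $\Gamma$ \emph{constant-free} if $\psi(\Gamma)\cap B(\Qbar)$ is finite for every almost split semiabelian variety $B$ over $\Qbar$ and every homomorphism $\psi\colon G\to B_L$. For tori, this notion is due to Amoroso--Masser--Zannier \cite{AMZ}.

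\begin{theorem}[Main Result, I]\label{thm:free}
If $\Gamma$ is constant-free, then $(G,X,\Gamma)$ has the adelic Mordell--Lang property for every closed subvariety $X\subset G$.
\end{theorem}

There is no restriction on the rank of $\Gamma$ or the dimension of $X$, and $X\cap\Gamma$ may be infinite. For instance, let $A$ be an abelian variety over a finitely generated field $K$ of characteristic zero, and suppose that no non-zero quotient of $A_{\overline K}$ can be defined over $\Qbar$. Then the theorem applies to $\Gamma=A(K)$. It also applies to every system of polynomial equations with unknowns in a group such as $\langle t,1-t,1+t\rangle\subset\QQ(t)^\times$.

Without a hypothesis on $\Gamma$, the problem contains the case of number fields. Our second result says that this is the only remaining difficulty.

\begin{theorem}[Main Result, II]\label{thm:reduction}
If every triple over $\Qbar$ has the adelic Mordell--Lang property, then so does every triple over $L$. The same implication holds within the class of tori, and within the class of abelian varieties.
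\end{theorem}

The next two results are unconditional and allow $\Gamma$ to contain constants.

\begin{theorem}[Main Result, III]\label{thm:curves}
Let $(G,X,\Gamma)$ be a triple in which $X$ is an irreducible curve that is not isomorphic to the base change of a curve over $\Qbar$. Then $(G,X,\Gamma)$ has the adelic Mordell--Lang property.
\end{theorem}

In particular, let $C$ be a smooth projective curve of genus at least two with transcendental moduli over a finitely generated field $K$, embedded over $K$ in its Jacobian $J$. Then the Mordell--Weil sieve, taken over all finite quotients of a ring of definition, cuts out exactly $C(K)$. The Jacobian may have isotrivial factors.

\begin{theorem}[Main Result, IV]\label{thm:skolem}
Let $R$ be a finitely generated integral domain of characteristic zero. Let $c_i\in R\setminus\{0\}$ and $\alpha_{ij}\in R^\times$ for $1\leq i\leq s$ and $1\leq j\leq r$. Suppose that, for each $i\geq2$, the $r$ elements $\alpha_{1j}/\alpha_{ij}$ are multiplicatively independent modulo algebraic numbers. If the equation
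\[
\sum_{i=1}^s c_i\,\alpha_{i1}^{n_1}\cdots\alpha_{ir}^{n_r}=0
\]
has a solution $(n_1,\dots,n_r)\in\ZZ^r$ modulo every ideal of finite index in $R$, then it has a solution in $\ZZ^r$.
\end{theorem}

For $r=1$ this covers every simple linear recurrence, of any order, with one characteristic root whose ratio to each of the others is transcendental.

\subsection{Earlier work}
Over number fields, the Hasse principle above for tori is Skolem's exponential local-global principle \cite{Skolem}. Bartolome--Bilu--Luca \cite{BBL} proved it for power sums whose roots generate a group of rank one. For abelian varieties, the problem comes from Scharaschkin's work on the Brauer--Manin obstruction \cite{Scharaschkin}. Versions of it are stated in \cite[Question~7.4]{Poonen}, \cite[Question~3.12]{Stoll} and \cite[Conjecture~C]{PV}. Stoll settled the case of finite $X$ \cite[Theorem~3.11]{Stoll}.

More is known over global function fields. Poonen--Voloch \cite{PV} treated a large class of coset-free subvarieties of abelian varieties, and Sun \cite{Sun13,Sun14} obtained results for tori and other isotrivial groups. Creutz--Voloch \cite{CV} treated all non-isotrivial curves of genus at least two, and Creutz \cite[Theorem~1.1]{Creutz} treated all subvarieties of abelian varieties without isotrivial quotients. Theorems \ref{thm:curves} and \ref{thm:free} contain characteristic zero counterparts of these last two results, for the closure of the Mordell--Weil group. We do not deduce them from results in characteristic $p$. When isotrivial groups are present, reduction modulo $p$ creates new solutions such as $t^{p^n}+(1-t)^{p^n}=1$.

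For function fields of characteristic zero, the closest result we know is that of Huang--Schweizer--Wang \cite{HSW}. They prove a form of Skolem's principle over an algebraically closed field of constants, for power sums whose roots generate a group of rank one.

Our results have three limits. We do not prove the conjectures over number fields. We use the rings $\wh R_\m$, and not only their residue fields. Finally, we work with $\wh\Gamma$, whereas Stoll's question allows the possibly larger Selmer group.

\subsection{The structure of the adelic set}
All four theorems follow from a description of $\Ad(X,\Gamma)$ that holds for every triple.

\begin{definition}
A \emph{constant piece} $P=(\gamma_P,G_P,\varphi_P,Y_P)$ of $(G,X,\Gamma)$ consists of an element $\gamma_P\in\Gamma$, an algebraic subgroup $G_P\subset G$, a homomorphism $\varphi_P\colon G_P\to (B_P)_L$ with $B_P$ an almost split semiabelian variety over $\Qbar$, and a closed subvariety $Y_P\subset B_P$ over $\Qbar$, such that
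\[
X_P:=\gamma_P+\varphi_P^{-1}\bigl((Y_P)_L\bigr)\subset X.
\]
We put $\Gamma_P=\Gamma\cap\varphi_P^{-1}(B_P(\Qbar))$ and $\Lambda_P=\varphi_P(\Gamma_P)$. Then $(B_P,Y_P,\Lambda_P)$ is a triple over $\Qbar$, and we define
\[
\Ad_P=\gamma_P+\{\varepsilon\in\wh\Gamma_P:\ \varphi_P(\varepsilon)\in\Ad(Y_P,\Lambda_P)\}.
\]
\end{definition}

\begin{theorem}[Main Result, V]\label{thm:structure}
For every triple $(G,X,\Gamma)$ there are finitely many constant pieces $P$ such that
\[
\Ad(X,\Gamma)=\bigcup_P\Ad_P .
\]
If $G$ is a torus (resp.\ an abelian variety), then the $B_P$ can be taken to be tori (resp.\ abelian varieties).
\end{theorem}

Intersecting both sides with $\Gamma$ gives, for these groups, the function field Mordell--Lang theorem of Buium \cite{Buium} and Hrushovski \cite{Hrushovski}.

The proof has a local half and a global half. The local half (Section \ref{sec:diff}) uses that the differential equations satisfied by $\Gamma$ remain valid on its $\m$-adic closures. The idea of exploiting the continuity of a proof of Mordell--Lang appears, in characteristic $p$, in \cite{PV}. Here it shows that each $\gamma_\m$ becomes a $p$-adic constant after a translation and a quotient taken from a fixed finite list. However, both the member of the list and the constant may depend on $\m$, and derivations do not see the prime-to-$p$ part of $\gamma$.

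The global half (Theorem \ref{thm:criterion}) is the main new step. We show that, above a fixed prime, these constants differ by torsion points. The Manin--Mumford theorem then leaves only finitely many of them, and Kummer theory on the fibre in characteristic $p$ forces $\gamma$ itself to become constant.

\begin{con}
Subvarieties are reduced, but may be reducible or empty. A \emph{coset} is a translate of an algebraic subgroup. Profinite completion is exact on finitely generated abelian groups $M$. Moreover, every subgroup of $M$ is closed in the profinite topology, and $M$ and $\wh M$ have the same torsion.

We use two standard facts freely. First, homomorphisms between semiabelian varieties, and algebraic subgroups of semiabelian varieties, do not change under extension of algebraically closed fields (\emph{rigidity}). Second, connected subgroups and quotients of an almost split $G$ are almost split, and for each connected subgroup $H\subset G$ there is a homomorphism $G\to H$ whose restriction to $H$ is multiplication by a positive integer. We call such a homomorphism a \emph{quasi-retraction}.

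The \emph{constant part} $G_0$ of $G$ is its largest connected subgroup that is isomorphic to the base change of a semiabelian variety over $\Qbar$. By rigidity, $G_0$ has a canonical $\Qbar$-structure, which is respected by homomorphisms. Points of $G_0(\Qbar)$ are called \emph{constant}. For a subgroup $M\subset G(L)$, we write $M_0=M\cap G_0(\Qbar)$.
\end{con}

\section{Adelic points and unions of cosets}

We first check that the adelic set can be computed on any model.

\begin{lemma}\label{lem:model}
Let $(R,\mathcal G,\mathcal X)$ be a model of $(G,X,\Gamma)$, and let $\gamma\in\Ad(X,\Gamma)$. Then there is a non-zero $f\in R$ such that $\gamma_\m\in\mathcal X(\wh R_\m)$ for all maximal ideals $\m$ not containing $f$.
\end{lemma}

\begin{proof}
Choose a model over a ring $R'$ for which $\gamma$ satisfies all local conditions. These conditions survive enlarging $R'$, so we may assume that $R\subset R'$ and that the two models agree over $R'$. By generic freeness, $R'[1/f]$ is faithfully flat over $R[1/f]$ for some $f\neq0$. If $f\notin\m$, choose a maximal ideal $\m'\subset R'$ above $\m$. The map $\wh R_\m\to\wh{R'}_{\m'}$ is injective and sends $\gamma_\m$ to $\gamma_{\m'}$. The claim follows.
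\end{proof}

In particular, $\Ad(X,\Gamma)$ does not change when $L$ is enlarged. Since $R$ injects into $\wh R_\m$, we also have $\Ad(X,\Gamma)\cap\Gamma=X\cap\Gamma$.

Let $R\subset L$ be a finitely generated ring, and put $K=\Frac R$, $k=K\cap\Qbar$ and $\OO=R\cap k$. We call $R$ \emph{good} if it is smooth over $\ZZ$ and all fibres of $\Spec R\to\Spec\OO$ are geometrically irreducible. Then $\OO$ is a ring of $S$-integers in the number field $k$. Every $R$ becomes good after inverting one element.

When we work over a good ring, we assume that the finitely many groups, points, morphisms and subvarieties under discussion have been spread out over $R$, and those defined over $\Qbar$ over $\OO$. We denote them by the same letters. For an almost split group $G$, these data include an isogeny to the product of a split torus and an abelian scheme, the closed immersion $G_0\subset G$, and a quasi-retraction $G\to G_0$.

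Let $\m$ be a maximal ideal of a good ring $R$, lying above the prime $v$ of $\OO$. Then
\[
\wh R_\m\cong W_\m[[s_1,\dots,s_d]],
\]
where $d$ is the transcendence degree of $K$ and $W_\m$ is the unramified extension of the completion $\OO_v$ with residue field $R/\m$. We put $K_\m=\Frac\wh R_\m$ and $k_\m=\Frac W_\m$. The local condition at $\m$ is simply that $\gamma_\m\in X(K_\m)$.

Now let $S$ be a normal integral affine scheme of finite type over $\ZZ$, and let $G$ be a semiabelian $S$-scheme admitting an isogeny to the product of a split torus and an abelian scheme. Let $M\to G(S)$ be a homomorphism from a finitely generated abelian group. An element $\delta\in\wh M$ has a value $\delta(x)$ in the finite group $G(k(x))$ at each closed point $x\in S$. For each prime $\ell$ invertible on $S$, it also has an \emph{$\ell$-adic Kummer class}, its image under
\[
\wh M\longrightarrow M\otimes\ZZ_\ell\longrightarrow H^1(\pi_1(S),T_\ell G).
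\]

The following proposition adapts arguments of Serre \cite{Serre71}, Stoll \cite[\S3]{Stoll} and Creutz \cite[\S3]{Creutz} for abelian varieties over global fields.

\begin{proposition}\label{prop:cheb}
Let $S$ be as above, of positive dimension. For $1\leq i\leq s$, let $(G_i,M_i,\delta_i,\ell_i)$ be as above, and suppose that the $\ell_i$-adic Kummer class of $\delta_i$ has infinite order. Then, for every $N\geq1$, there is a closed point $x\in S$ with $N\delta_i(x)\neq0$ for all $i$.
\end{proposition}

\begin{proof}
Put $\Pi=\pi_1(S)$ and $T_i=T_{\ell_i}G_i$, and let $\xi_i\colon\Pi\to T_i$ be a cocycle representing the Kummer class. Let $\Pi_0$ be the kernel of the action of $\Pi$ on $\bigoplus_iT_i$. We claim that each homomorphism $\xi_i|_{\Pi_0}$ is non-zero.

Suppose that $\xi_i(\Pi_0)=0$, and put $\ell=\ell_i$. Let $\Pi_\ell$ be the kernel of the action on the sum of those $T_j$ with $\ell_j=\ell$. The group $\Pi_\ell/\Pi_0$ has an open subgroup of order prime to $\ell$, while $T_i$ is a torsion-free pro-$\ell$ group. Hence $\xi_i(\Pi_\ell)=0$, and $\xi_i$ factors through the compact $\ell$-adic Lie group $\Delta=\Pi/\Pi_\ell$.

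Let $F\in\Delta$ be a Frobenius element at a closed point with residue field $\mathbb F_q$. Each $V_j=T_j\otimes\QQ$ is the direct sum of a toric part and an abelian part. On these, the eigenvalues of $F$ are algebraic numbers with all complex absolute values equal to $q$ and $q^{1/2}$, respectively. Since $\Delta$ preserves these decompositions, the eigenvalues of $F$ acting on $\Lie\Delta$ by conjugation have absolute value $1$.

As $F-1$ is invertible on $V_i$, we may change $\xi_i$ by a $V_i$-valued coboundary to obtain a cocycle $\xi$ with $\xi(F)=0$. Then $\xi(F\sigma F^{-1})=F\xi(\sigma)$. The continuous homomorphism $\sigma\mapsto(\xi(\sigma),\sigma)$ from $\Delta$ to $V_i\rtimes\Delta$ is analytic, and $d\xi\colon\Lie\Delta\to V_i$ is $F$-equivariant. Comparing eigenvalues gives $d\xi=0$. So this homomorphism agrees with $\sigma\mapsto(0,\sigma)$ on an open subgroup. Restriction to an open subgroup is injective on $H^1(\Delta,V_i)$, so the class of $\xi_i$ is torsion. This contradiction proves the claim.

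Choose $\sigma_i\in\Pi_0$ with $\xi_i(\sigma_i)\neq0$. As the $T_i$ are torsion-free, a suitable product $\sigma$ of powers of the $\sigma_i$ satisfies $\xi_i(\sigma)\neq0$ for all $i$. Choose $n$ such that $N\xi_i(\sigma)\notin\ell_i^nT_i$ for all $i$. By Chebotarev's theorem for schemes of finite type over $\ZZ$ \cite{Serre65}, every element of a finite quotient of $\Pi$ is the image of a Frobenius element. Thus there is a closed point $x$ with a Frobenius element $F_x$ that has the same image as $\sigma$ in
\[
\prod_i\,(T_i/\ell_i^nT_i)\rtimes\Aut(T_i/\ell_i^nT_i).
\]
If $N\delta_i(x)=0$, then $N\xi_i(F_x)\in(F_x-1)T_i\subset\ell_i^nT_i$, contrary to the choice of $n$.
\end{proof}

We deduce the case of unions of cosets. For abelian varieties over global fields, see \cite[Theorem~3.11]{Stoll} and \cite[\S4]{Creutz}.

\begin{proposition}\label{prop:cosets}
If $X$ is a finite union of cosets, then $(G,X,\Gamma)$ has the adelic Mordell--Lang property.
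\end{proposition}

\begin{proof}
Write $X=\bigcup_i\pi_i^{-1}(a_i)$, where $\pi_i\colon G\to G_i$ are quotient maps and $a_i\in G_i(L)$. Let $\gamma\in\Ad(X,\Gamma)$, and put $M_i=\pi_i(\Gamma)+\ZZ a_i$ and $\delta_i=\pi_i(\gamma)-a_i\in\wh M_i$. Choose a good ring $R$ such that, for every $\m$, some $\delta_{i,\m}$ is zero.

Suppose that all $\delta_i$ are non-zero. Those that are torsion lie in $M_i$, so they are non-zero at every $\m$. Each of the others has infinite order in $M_i\otimes\ZZ_{\ell_i}$ for some prime $\ell_i$, which we may invert in $R$. The group $G_i(R)$ is finitely generated, by the Mordell--Weil and unit theorems for finitely generated domains \cite[Chapters 2 and 6]{Lang}. So the Kummer map is injective on $G_i(R)\otimes\ZZ_{\ell_i}$. Proposition \ref{prop:cheb} now gives an $\m$ at which no $\delta_{i,\m}$ vanishes, a contradiction.

Hence $\delta_i=0$ for some $i$. As $\pi_i(\Gamma)$ is closed in $M_i$, we have $a_i=\pi_i(\gamma')$ for some $\gamma'\in\Gamma$. Then $\gamma$ lies in the closure of $\gamma'+(\Gamma\cap\ker\pi_i)\subset X\cap\Gamma$.
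\end{proof}

\section{Locally constant points and constant points}

In this section we fix a good ring $R$ whose fraction field is transcendental over $\QQ$. For a prime $v$ of $\OO$, let $S_v=\Spec(R/vR)$. Our aim is Theorem \ref{thm:criterion}, which passes from constancy at each $\m$ to global constancy. The first lemma says that non-constant points stay non-trivial on almost all fibres.

\begin{lemma}\label{lem:kummer}
Let $G$ be almost split, let $M\subset G(R)$ be finitely generated, and let $\delta\in\wh M$. Suppose that the image of $\delta$ in $(M/M_0)\otimes\ZZ_\ell$ has infinite order. Then, for all but finitely many $v$, the $\ell$-adic Kummer class of $\delta$ on $S_v$ has infinite order.
\end{lemma}

\begin{proof}
Let $U=\Spec(R\otimes_\OO\Qbar)$, a smooth irreducible variety over $\Qbar$. The group $Q=G(U)/G_0(\Qbar)$ is finitely generated. For abelian varieties this is the Lang--N\'eron theorem, and for tori it is the finite generation of units modulo constants \cite[Chapters 2 and 6]{Lang}; the general case follows by isogeny. As $G_0(\Qbar)$ is divisible, the Kummer sequence gives injections
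\[
(M/M_0)\otimes\ZZ_\ell\ \subset\ Q\otimes\ZZ_\ell=\varprojlim_nG(U)/\ell^nG(U)\ \subset\ H^1(U,T_\ell G).
\]
So the Kummer class of $\delta$ has infinite order on $U$.

Let $f\colon\Spec R[1/\ell]\to\Spec\OO[1/\ell]$ be the structure morphism. By Deligne's generic base change theorem \cite[Th\'eor\`eme~1.9]{Deligne}, there is a dense open subset of the target over which all the sheaves $R^jf_*(G[\ell])$ are locally constant and commute with base change. By d\'evissage, the same holds for every $G[\ell^n]$ over the same open set. For $v$ in this open set, $H^1(U,T_\ell G)$ is therefore isomorphic to the corresponding group for the geometric fibre at $v$, compatibly with classes defined on $\Spec R[1/\ell]$. Thus the class of $\delta$ has infinite order on that geometric fibre, and hence on $S_v$.
\end{proof}

The second lemma compares constants at different maximal ideals above the same prime $v$. Let $p$ be the residue characteristic of $v$, and let $\overline\OO_v$ be the valuation ring of an algebraic closure $\overline k_v$ of $k_v$. For each $\m$ above $v$, fix an $\OO_v$-embedding $W_\m\subset\overline\OO_v$.

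\begin{lemma}\label{lem:log}
Let $B$ be a semiabelian scheme over $\OO$, let $M\subset B(R)$ be finitely generated, and let $\delta\in\wh M$. Suppose that $\m$ and $\m'$ lie above $v$, that $\delta_\m\in B(W_\m)$, and that $\delta_{\m'}\in B(W_{\m'})$. Then $\delta_\m-\delta_{\m'}$ is a torsion point of $B(\overline\OO_v)$.
\end{lemma}

\begin{proof}
Write $\delta=\sum_{j=1}^r\nu_jy_j$ with $y_j\in M$ and $\nu_j\in\wh\ZZ$, and let $\nu_{j,p}\in\ZZ_p$ be the $p$-component of $\nu_j$. The kernel of the $p$-adic logarithm $\log\colon B(\overline\OO_v)\to\Lie B\otimes\overline k_v$ is the torsion subgroup. For an $\OO$-algebra homomorphism $b\colon R\to\overline\OO_v$, put
\[
\Phi(b)=\sum_j\nu_{j,p}\log y_j(b).
\]
Consider the open polydisc of those $b$ that come from a continuous $W_\m$-algebra map $\wh R_\m\to\overline\OO_v$. On this polydisc, $\Phi$ is constant with value $\log\delta_\m$. The same holds for $\m'$. It therefore suffices to show that $\Phi$ is constant everywhere.

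Let $U=\Spec(R\otimes_\OO\overline k_v)$ and $y=(y_1,\dots,y_r)\colon U\to B^r_{\overline k_v}$. Let $\omega$ be the invariant $\Lie B$-valued $1$-form on $B^r_{\overline k_v}$ whose value at the origin is the linear map $\theta(z_1,\dots,z_r)=\sum_j\nu_{j,p}z_j$. Then $d\Phi=y^*\omega$. This algebraic form vanishes on a polydisc, and $U$ is smooth and irreducible. Hence $y^*\omega=0$.

Let $C\subset B^r_{\overline k_v}$ be the connected algebraic subgroup generated by the differences $y(b)-y(b')$. For large $n$, it is the image of the map $U^{2n}\to B^r_{\overline k_v}$ given by $\sum_{i=1}^n(y(b_i)-y(b_i'))$. The pull-back of $\omega$ along this map is zero. As the characteristic is zero, $\omega$ vanishes on $C$, that is, $\theta(\Lie C)=0$. For any two integral points $b$ and $b'$ we have $\log(y(b)-y(b'))\in\Lie C$. Applying $\theta$ gives $\Phi(b)=\Phi(b')$.
\end{proof}

We now recall two theorems about a closed subvariety $Y$ of a semiabelian variety over an algebraically closed field of characteristic zero. Let $Y^\circ$ be the complement in $Y$ of the union of all positive-dimensional cosets contained in $Y$.
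\begin{enumerate}
\item The set $Y^\circ$ is open in $Y$. It is non-empty if $Y$ is irreducible with finite stabilizer \cite[Theorems 1 and 2]{Abramovich}.
\item (Manin--Mumford) The torsion points on $Y$ lie in finitely many cosets contained in $Y$ \cite{Hindry}.
\end{enumerate}
By rigidity of subgroups, the formation of $Y^\circ$ commutes with extension of the base field. Applying (2) to translates of $Y$, we see that any subset of $Y^\circ$ whose elements differ pairwise by torsion points is finite.

\begin{theorem}\label{thm:criterion}
For $1\leq i\leq s$, let $G_i$ be almost split, let $M_i\subset G_i(R)$ be finitely generated, let $Y_i\subset G_{i,0}$ be a closed subvariety over $\Qbar$, and let $\delta_i\in\wh M_i\setminus\wh{M_{i,0}}$. Then, for all but finitely many $v$, there is a maximal ideal $\m$ above $v$ such that
\[
\delta_{i,\m}\notin Y_i^\circ(k_\m)\quad\text{for all }i.
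\]
\end{theorem}

\begin{proof}
The image of $\delta_i$ in the completion of $M_i/M_{i,0}$ is non-zero. Suppose first that it is torsion. Then $\delta_i=y+\varepsilon$, where $\varepsilon\in\wh{M_{i,0}}$ and $y\in M_i$ is a non-constant point with a constant positive multiple. The point $y$ does not lie on $G_{i,0}$, because division points in $G_{i,0}$ of a constant point are constant. On the other hand, $\varepsilon_\m$ lies on $G_{i,0}$. So $\delta_{i,\m}\notin G_{i,0}(K_\m)$ for every $\m$, and we may discard the index $i$.

We may thus assume that each $\delta_i$ has infinite order in $(M_i/M_{i,0})\otimes\ZZ_{\ell_i}$ for some prime $\ell_i$. By Lemma \ref{lem:kummer}, for all but finitely many $v$, the $\ell_i$ are invertible on $S_v$ and the Kummer classes of the $\delta_i$ have infinite order there. Fix such a $v$.

Let $\Sigma_i$ be the set of $\m$ above $v$ with $\delta_{i,\m}\in Y_i^\circ(k_\m)$. For $\m\in\Sigma_i$ we have $\delta_{i,\m}\in G_{i,0}(W_\m)$, since $\wh R_\m\cap k_\m=W_\m$. Apply Lemma \ref{lem:log} to the image of $\delta_i$ under a quasi-retraction $G_i\to G_{i,0}$. We find that the points $\delta_{i,\m}\in Y_i^\circ(\overline k_v)$, for $\m\in\Sigma_i$, differ pairwise by torsion points. They therefore form a finite subset of $G_{i,0}(\overline\OO_v)$.

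Since $G_{i,0}(\overline{\mathbb F}_p)$ is a torsion group, there is an integer $N\geq1$ such that $N\delta_i(\m)=0$ for all $i$ and all $\m\in\Sigma_i$. Proposition \ref{prop:cheb}, applied to $S_v$, gives a maximal ideal above $v$ that lies in no $\Sigma_i$.
\end{proof}

\section{Differential algebra}\label{sec:diff}

Let $\Omega$ be an algebraically closed field of finite transcendence degree $d\geq1$ over $\Qbar$, and let $(G,X,\Gamma)$ be a triple over $\Omega$. In this section we describe the points $\gamma_\m$ that lie on $X$, uniformly in $\gamma$ and $\m$.

\begin{lemma}\label{lem:derivations}
The $\Omega$-vector space of derivations of $\Omega$ has a basis $\partial_1,\dots,\partial_d$ such that each $\partial_\mu$ has kernel $\Qbar$.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_d$ be a transcendence basis, and let $\partial=\sum_jc_jt_j\,\partial/\partial t_j$, where the $c_j\in\Qbar$ are linearly independent over $\QQ$. Such derivations span the space of all derivations, so it suffices to compute their kernels. Suppose that $\partial(P/Q)=0$ for coprime non-zero polynomials $P$ and $Q$. Then $P$ and $Q$ are eigenvectors of $\partial$ with the same eigenvalue. Distinct monomials have distinct eigenvalues, so $P/Q\in\Qbar$. Finally, if $u\in\Omega$ is killed by $\partial$, then so are the coefficients of its monic minimal polynomial over $\Qbar(t_1,\dots,t_d)$. Hence $u\in\Qbar$.
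\end{proof}

Let $\partial$ be one of the $\partial_\mu$. A \emph{$\partial$-structure} on a variety $V$ over $\Omega$ is a derivation $D$ of $\OO_V$ extending $\partial$. A closed subscheme is \emph{stable} if $D$ preserves its ideal. A point $x$ with values in a differential ring is \emph{horizontal} if $x^*\circ D=\partial\circ x^*$. We use the following standard facts; see \cite{Marker} and \cite{PP}. Here $\UU$ is a differential closure of $(\Omega,\partial)$, whose field of constants is again $\Qbar$.
\begin{enumerate}
\item[(D1)] The reduced irreducible components of a stable closed subscheme are stable.
\item[(D2)] On an irreducible variety with a $\partial$-structure, the horizontal $\UU$-points are Zariski dense.
\item[(D3)] A finite-dimensional differential module over $\UU$ has a basis of horizontal vectors. If $V_0$ is any $\Qbar$-vector space, then every $\UU$-subspace of $V_0\otimes\UU$ that is stable under $1\otimes\partial$ is defined over $\Qbar$.
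\end{enumerate}

Following Buium \cite{Buium}, we lift $\Gamma$ to a group of horizontal points. Choose an isogeny $T\times A\to G$, with $T$ a torus and $A$ an abelian variety. The universal vector extension $\widetilde A$ of $A$ has a $\partial$-structure compatible with the group law \cite[\S3]{BP}. We give $T$ the $\partial$-structure that kills its characters, and let $D'$ be the resulting $\partial$-structure on $E'=T\times\widetilde A$.

Let $g_1,\dots,g_r\in E'(\Omega)$ be lifts of generators of $\Gamma$. The difference $\partial\circ g_j^*-g_j^*\circ D'$ is a tangent vector at $g_j$, and we extend it to an invariant vector field $\eta_j$ on $E'$. Put $E=E'\times\mathbb G_a^r$, with coordinates $\lambda_1,\dots,\lambda_r$ on the second factor, and define
\[
D=D'+\sum_j\lambda_j\eta_j,\qquad D\lambda_1=\dots=D\lambda_r=0.
\]
This $\partial$-structure is compatible with the group law, because the $\lambda_j$ are additive and the $\eta_j$ are invariant. So the horizontal points form a group, and translations by them commute with $D$. Let $e_j\in E(\Omega)$ be the pair consisting of $g_j$ and the $j$-th unit vector. By construction, $e_j$ is horizontal. Every character $\chi$ of $E$ comes from $T$, so
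\begin{equation}\label{eq:character}
D\chi/\chi\in\Omega\lambda_1+\dots+\Omega\lambda_r.
\end{equation}

The group $E$, the points $e_j$ and the projection $\rho\colon E\to G$ do not depend on $\partial$. We write $D_\mu$ for the $\partial_\mu$-structure on $E$.

The next lemma is a form of the theorem of Buium and Hrushovski, and its first step is the jet argument of Pillay--Ziegler \cite{PZ,Pillay}. We include a proof because we need a statement over $\Omega$ that is valid for all the $D_\mu$ at once.

\begin{lemma}\label{lem:stable}
Let $V\subset E$ be an irreducible closed subvariety that is stable under $D_1,\dots,D_d$. Let $H\subset G$ be the stabilizer of the Zariski closure $\overline{\rho(V)}$, and let $\pi\colon G\to G'=G/H$ be the quotient map. Then there are a point $a\in G'(\Omega)$ and an irreducible closed subvariety $Y\subset G'_0$ over $\Qbar$, with trivial stabilizer, such that the following hold.
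\begin{enumerate}
\item We have $\overline{\rho(V)}=\pi^{-1}(a+Y_\Omega)$.
\item The dominant morphism $f=\pi\circ\rho-a\colon V\to Y_\Omega$ satisfies $D_\mu(f^*u)=0$ for all $u\in\Qbar(Y)$ and all $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first three steps we fix $\partial=\partial_\mu$ and $D=D_\mu$, and we work over $\UU$.

\emph{Step 1: a map to a variety defined over $\Qbar$.}
Let $J_n$ be the quotient of the local ring of $E$ at the origin by the $n$-th power of its maximal ideal. It is a finite-dimensional differential module, so its horizontal vectors give it a $\Qbar$-structure by (D3). For a smooth point $w\in V$, let $I_n(w)\subset J_n$ be the image of the ideal of $V-w$. This defines a morphism $I_n$ from $V^{\mathrm{sm}}$ to a Grassmannian $\mathrm{Gr}(J_n)$.

If $I_n(w)=I_n(w')$ for all $n$, then the irreducible varieties $V-w$ and $V-w'$ have the same formal completion at the origin. They are therefore equal, and so $\rho(w-w')\in H$. The conditions $I_n(w)=I_n(w')$ define a decreasing sequence of closed subsets of $V^{\mathrm{sm}}\times V^{\mathrm{sm}}$. We can thus fix $n$ such that $\pi\circ\rho$ is constant on the fibres of
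\[
g=(I_n,\lambda_1,\dots,\lambda_r)\colon V^{\mathrm{sm}}\longrightarrow\mathrm{Gr}(J_n)\times\mathbb A^r.
\]

If $w$ is horizontal, then $V-w$ is stable, so $g(w)$ is a $\Qbar$-point by (D3). By (D2), the closure of the image of $g$ is $Z_\UU$ for an irreducible variety $Z$ over $\Qbar$. For $u\in\Qbar(Z)$ and a general horizontal point $w$, we have $(Dg^*u)(w)=\partial(u(g(w)))=0$. By (D2) again, $D$ kills $g^*\Qbar(Z)$. Since the characteristic is zero and $\pi\circ\rho$ is constant on the fibres of $g$, there is a rational map $h\colon Z_\UU\dashrightarrow G'_\UU$ with $\pi\circ\rho=h\circ g$.

\emph{Step 2: $h$ is regular on a dense open subset defined over $\Qbar$.}
Choose an isogeny $G'\to\Gm^b\times A'$, with $A'$ an abelian variety. The $A'$-component of $h$ is regular on the smooth locus of $Z_\UU$. Let $\phi\in\UU(Z)^\times$ be one of its $\Gm$-components. Extend $\partial$ to $\UU(Z)$ so that it kills $\Qbar(Z)$. By Step 1 and \eqref{eq:character}, the function $\partial\phi/\phi$ is a linear combination of the coordinates $\lambda_j$, so it is regular on $Z_\UU$.

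Suppose that $\phi$ has order $e\neq0$ along a prime divisor of $Z_\UU^{\mathrm{sm}}$ with local equation $z$. At the generic point of this divisor, $\partial\phi/\phi-e\,\partial z/z$ is regular. Hence $z$ divides $\partial z$. So the divisor is stable, and it is defined over $\Qbar$ by (D3).

Removing these finitely many divisors from $Z^{\mathrm{sm}}$, we obtain a smooth dense open subset $Z'\subset Z$ over $\Qbar$ on which the composite of $h$ with the isogeny is regular. As isogenies are finite and $Z'_\UU$ is normal, $h$ is regular on $Z'_\UU$.

\emph{Step 3: the Albanese map.}
Fix $z_0\in Z'(\Qbar)$. Let $\mathrm{alb}\colon Z'\to\mathrm{Alb}$ be the universal morphism to a semiabelian variety that sends $z_0$ to $0$ \cite{Serre59}. Its formation commutes with the extension $\Qbar\subset\UU$ \cite[Appendix~A]{Wittenberg}. Thus $h=a+\psi\circ\mathrm{alb}$, where $a=h(z_0)$ and $\psi\colon\mathrm{Alb}_\UU\to G'_\UU$ is a homomorphism. By rigidity, $\psi$ maps into $G'_0$ and is defined over $\Qbar$.

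Let $Y\subset G'_0$ be the closure of $\psi(\mathrm{alb}(Z'))$. Then (1) holds over $\UU$, and $Y$ has trivial stabilizer by the definition of $H$. As $f=\psi\circ\mathrm{alb}\circ g$, the derivation $D$ kills $f^*\Qbar(Y)$.

\emph{Step 4: descent to $\Omega$ and independence of $\mu$.}
The point $a$ is the only point that translates $Y$ onto $\pi(\overline{\rho(V)})$. Both varieties are defined over $\Omega$, so $a\in G'(\Omega)$. Suppose that another index $\mu$ gives the pair $(a',Y')$. Then $a'-a$ lies on $G'_0$, and it is the only point that translates $Y'$ onto $Y$. It is therefore constant. Consequently, the subfield $f^*\Qbar(Y)$ of $\Omega(V)$ is the same for all $\mu$, and it is killed by every $D_\mu$.
\end{proof}

\begin{proposition}\label{prop:local}
There are finitely many quotient maps $\pi_i\colon G\to G_i$, points $a_i\in G_i(\Omega)$ and closed subvarieties $Y_i\subset G_{i,0}$ over $\Qbar$ with the following properties.
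\begin{enumerate}
\item For each $i$, we have $\pi_i^{-1}(a_i+Y_i)\subset X$.
\item Every finitely generated subring of $\Omega$ is contained in a good ring $R\subset\Omega$ such that, for all $\gamma\in\wh\Gamma$ and all maximal ideals $\m\subset R$ with $\gamma_\m\in X(K_\m)$, there is an $i$ with
\[
\pi_i(\gamma_\m)-a_i\in Y_i^\circ(k_\m).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof, ``stable'' and ``horizontal'' refer to all the $D_\mu$ simultaneously. Let $C\subset\rho^{-1}(X)$ be closed. The iterated derivatives of the local equations of $C$ define a stable closed subscheme of $C$ that contains all its horizontal points. By (D1), the irreducible components $V$ of this subscheme are stable. Apply Lemma \ref{lem:stable} to each of them. As $Y$ has trivial stabilizer, $f^{-1}(Y^\circ)$ is a dense open subset of $V$.

Start with $C=\rho^{-1}(X)$, and repeat the construction with each complement $V\setminus f^{-1}(Y^\circ)$. By Noetherian induction, this process ends. It gives finitely many tuples $(V_i,\pi_i,a_i,Y_i,f_i)$ such that every field-valued horizontal point of $\rho^{-1}(X)$ lies in some $f_i^{-1}(Y_i^\circ)$. Since $\overline{\rho(V_i)}\subset X$, property (1) holds.

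Choose a good ring $R\subset\Omega$ that contains the given subring and a transcendence basis of $\Omega$, and over which all objects used in this construction spread out. In particular, we arrange that $\partial_\mu R\subset R$ and that each $D_\mu$ extends to the model of $E$. Each $\partial_\mu$ then extends continuously to $\wh R_\m$, because $\partial_\mu(\m^{n+1})\subset\m^n$.

Write $\gamma=\sum_j\nu_j\rho(e_j)$ with $\nu_j\in\wh\ZZ$, and put $e=\sum_j\nu_je_j$ in the profinite group $E(\wh R_\m)$. Integral combinations of the $e_j$ are horizontal, and horizontality is a closed condition in the $\m$-adic topology. So $e$ is horizontal. If $\rho(e)=\gamma_\m$ lies on $X$, it follows that $e$ is a $K_\m$-point of $f_i^{-1}(Y_i^\circ)$ for some $i$. By Lemma \ref{lem:stable}(2), the coordinates of
\[
f_i(e)=\pi_i(\gamma_\m)-a_i
\]
in an affine chart of $Y_i^\circ$ defined over $k$ are killed by all the $\partial_\mu$.

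The $\partial_\mu$ form a basis of the derivations of $K$. Over $K_\m=\Frac W_\m[[s_1,\dots,s_d]]$, they therefore span the same space as the $\partial/\partial s_j$. Their common kernel is thus $k_\m$, which proves (2).
\end{proof}

\section{Proof of Theorems \ref{thm:free}, \ref{thm:reduction} and \ref{thm:structure}}

We first record the formal properties of constant pieces.

\begin{lemma}\label{lem:piece}
Let $P$ be a constant piece of $(G,X,\Gamma)$.
\begin{enumerate}
\item We have $\Ad_P\subset\Ad(X_P,\Gamma)\subset\Ad(X,\Gamma)$.
\item If $(B_P,Y_P,\Lambda_P)$ has the adelic Mordell--Lang property, then $\Ad_P$ lies in the closure of $X\cap\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_P+\varepsilon\in\Ad_P$. Over a suitable good ring we have, by continuity, $\varepsilon_\m\in G_P(K_\m)$ and $\varphi_P(\varepsilon_\m)=\varphi_P(\varepsilon)_\m\in Y_P(K_\m)$ for all $\m$. This proves (1).

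The map $\wh\Gamma_P\to\wh\Lambda_P$ is a surjection of profinite groups, hence open. So the preimage of the closure of $Y_P\cap\Lambda_P$ is the closure of the preimage of $Y_P\cap\Lambda_P$. Moreover, $\Gamma_P$ meets the fibre over each point of $\Lambda_P$ in a dense subset. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Lemma \ref{lem:model}, we may replace $L$ by an algebraically closed subfield $\Omega$ of finite transcendence degree over which the triple is defined. If $\Omega=\Qbar$, the single piece $(0,G,\mathrm{id},X)$ suffices. Otherwise, let $(\pi_i,G_i,a_i,Y_i)_{i\in I}$ be given by Proposition \ref{prop:local}, and put $M_i=\pi_i(\Gamma)+\ZZ a_i$.

Call a non-empty subset $J\subset I$ \emph{admissible} if there is an element $\gamma_J\in\Gamma$ such that $b_i:=\pi_i(\gamma_J)-a_i$ is constant for all $i\in J$. For each admissible $J$, fix such a $\gamma_J$ and define
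\[
G_J=\bigcap_{i\in J}\pi_i^{-1}(G_{i,0}),\qquad B_J=\prod_{i\in J}G_{i,0},\qquad\varphi_J=(\pi_i)_{i\in J},\qquad Y_J=\bigcup_{i\in J}\mathrm{pr}_i^{-1}(Y_i-b_i).
\]
By Proposition \ref{prop:local}(1), $P_J=(\gamma_J,G_J,\varphi_J,Y_J)$ is a constant piece. If $G$ is a torus or an abelian variety, then so is $B_J$. Note also that $\Gamma_{P_J}$ is the kernel of the natural map
\[
u_J\colon\Gamma\longrightarrow\bigoplus_{i\in J}M_i/M_{i,0}.
\]
By Lemma \ref{lem:piece}(1), it remains to show that each $\gamma\in\Ad(X,\Gamma)$ lies in some $\Ad_{P_J}$.

Put $\delta_i=\pi_i(\gamma)-a_i\in\wh M_i$, and let
\[
J=\{i\in I:\ \delta_i\in\wh{M_{i,0}}\}.
\]
By Proposition \ref{prop:local}(2) and Lemma \ref{lem:model}, we can choose a good ring $R\subset\Omega$ for all these data such that, for every $\m$, there is an $i\in I$ with $\delta_{i,\m}\in Y_i^\circ(k_\m)$. Apply Theorem \ref{thm:criterion} to the indices outside $J$. For all but finitely many primes $v$ of $\OO$, it gives an $\m$ above $v$ at which this $i$ must belong to $J$. In particular, $J$ is non-empty.

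For $i\in J$, the point $\delta_{i,\m}$ is the image of the point $\delta_{i,v}\in G_{i,0}(\OO_v)$ defined by $\delta_i\in\wh{M_{i,0}}$. We have therefore shown that
\begin{equation}\label{eq:places}
\text{for all but finitely many $v$, there is an $i\in J$ with $\delta_{i,v}\in Y_i(k_v)$.}
\end{equation}

By the definition of $J$, the completion of $u_J$ sends $\gamma$ to the class of $(a_i)_{i\in J}$. As $u_J(\Gamma)$ is closed in the profinite topology, this class lies in $u_J(\Gamma)$. So $J$ is admissible. By exactness of completion, $\varepsilon=\gamma-\gamma_J$ lies in the completion of $\Gamma_{P_J}$. For $i\in J$ we have $\pi_i(\varepsilon)=\delta_i-b_i$. Hence \eqref{eq:places} says that $\varphi_J(\varepsilon)_v\in Y_J(k_v)$ for all but finitely many $v$. Thus $\varphi_J(\varepsilon)\in\Ad(Y_J,\Lambda_{P_J})$, and $\gamma\in\Ad_{P_J}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
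Apply Lemma \ref{lem:piece}(2) to each piece given by Theorem \ref{thm:structure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $P$ be a constant piece. Let $e$ be the number of connected components of $G_P$, and let $q$ be a quasi-retraction from $G$ to the identity component of $G_P$, restricting to multiplication by $n$. Put $\psi=\varphi_P\circ q$. For $\varepsilon\in\Gamma_P$ we have $\psi(e\varepsilon)=ne\,\varphi_P(\varepsilon)$. Hence
\[
ne\,\Lambda_P\subset\psi(\Gamma)\cap B_P(\Qbar).
\]
As $\Gamma$ is constant-free, $\Lambda_P$ is finite. So $\wh\Lambda_P=\Lambda_P$, and $\Ad(Y_P,\Lambda_P)=Y_P\cap\Lambda_P$. The theorem now follows from Theorem \ref{thm:structure} and Lemma \ref{lem:piece}(2).
\end{proof}

\section{Non-isotrivial curves}

For curves, it is the geometry of $X$ that restricts the constant pieces.

\begin{proof}[Proof of Theorem \ref{thm:curves}]
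By Proposition \ref{prop:cosets}, we may assume that $X$ is not a coset. Its stabilizer is then finite. Let $P$ be a constant piece. The closed subset $X_P$ of $X$ is either finite or all of $X$.

Suppose that $X_P=X$. Then $\ker\varphi_P$ stabilizes $X$, so it is finite, and $G_P\to\varphi_P(G_P)$ is finite \'etale. The subgroup $\varphi_P(G_P)$ of $(B_P)_L$ is defined over $\Qbar$ by rigidity. Hence $X$ is a finite \'etale cover of the curve $Y_P\cap\varphi_P(G_P)$, which is defined over $\Qbar$. In characteristic zero, finite \'etale covers do not change under extension of algebraically closed fields. So $X$ can be defined over $\Qbar$, contrary to the hypothesis.

Thus the union $X'$ of the $X_P$, taken over the pieces given by Theorem \ref{thm:structure}, is a finite subset of $X$. By Lemma \ref{lem:piece}(1) and Proposition \ref{prop:cosets},
\[
\Ad(X,\Gamma)\subset\Ad(X',\Gamma)=X'\cap\Gamma\subset X\cap\Gamma.\qedhere
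\]
\end{proof}

\section{Exponential equations}

For a hyperplane in a torus, the constant pieces are restricted by the linear independence of characters.

\begin{proof}[Proof of Theorem \ref{thm:skolem}]
Let $L$ be an algebraic closure of $\Frac R$. Let $G=\Gm^s$, with coordinates $x_1,\dots,x_s$, and let $X\subset G$ be given by $\sum_ic_ix_i=0$. Let $\Gamma$ be the image of the homomorphism
\[
\ZZ^r\longrightarrow G(R),\qquad(n_1,\dots,n_r)\longmapsto\bigl(\alpha_{i1}^{n_1}\cdots\alpha_{ir}^{n_r}\bigr)_{1\leq i\leq s}.
\]
As the equation is solvable modulo every ideal of finite index, the compactness of $\wh\Gamma$ shows that $\Ad(X,\Gamma)$ is non-empty. By Theorem \ref{thm:structure}, there is a constant piece $P$ with $\Ad_P\neq\emptyset$. By Lemma \ref{lem:piece}(1), $X_P$ is non-empty, so $X$ contains a coset of $H=\ker\varphi_P$.

On this coset, the equation of $X$ gives a linear relation among the characters $x_i|_H$ in which every coefficient is non-zero. Distinct characters are linearly independent, so $\chi=x_1/x_i$ is trivial on $H$ for some $i\geq2$. Hence $\chi|_{G_P}$ factors through a character of $\varphi_P(G_P)$. This is a diagonalizable group defined over $\Qbar$, so its characters are defined over $\Qbar$. It follows that $\chi$ takes algebraic values on $\Gamma_P$.

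By the hypothesis on the $\alpha_{1j}/\alpha_{ij}$, the group $\Gamma_P$ is therefore trivial. So $\Ad_P=\{\gamma_P\}$, and
\[
\gamma_P\in\Ad(X,\Gamma)\cap\Gamma=X\cap\Gamma.
\]
This gives the required solution.
\end{proof}

\begin{thebibliography}{AMZ17}

\bibitem[Abr94]{Abramovich}
D.~Abramovich, \emph{Subvarieties of semiabelian varieties}, Compositio Math. \textbf{90} (1994), 37--52.

\bibitem[AMZ17]{AMZ}
F.~Amoroso, D.~Masser and U.~Zannier, \emph{Bounded height in pencils of finitely generated subgroups}, Duke Math. J. \textbf{166} (2017), 2599--2642.

\bibitem[BBL13]{BBL}
B.~Bartolome, Yu.~Bilu and F.~Luca, \emph{On the exponential local-global principle}, Acta Arith. \textbf{159} (2013), 101--111.

\bibitem[BP10]{BP}
D.~Bertrand and A.~Pillay, \emph{A Lindemann--Weierstrass theorem for semi-abelian varieties over function fields}, J. Amer. Math. Soc. \textbf{23} (2010), 491--533.

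\bibitem[Bui92]{Buium}
A.~Buium, \emph{Intersections in jet spaces and a conjecture of S.~Lang}, Ann. of Math. (2) \textbf{136} (1992), 557--567.

\bibitem[Cre25]{Creutz}
B.~Creutz, \emph{Adelic Mordell--Lang and the Brauer--Manin obstruction}, arXiv:2510.25931.

\bibitem[CV23]{CV}
B.~Creutz and J.~F.~Voloch, \emph{The Brauer--Manin obstruction for nonisotrivial curves over global function fields}, arXiv:2308.13075.

\bibitem[Del77]{Deligne}
P.~Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, in: Cohomologie \'etale (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

\bibitem[Hin88]{Hindry}
M.~Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math. \textbf{94} (1988), 575--603.

\bibitem[Hru96]{Hrushovski}
E.~Hrushovski, \emph{The Mordell--Lang conjecture for function fields}, J. Amer. Math. Soc. \textbf{9} (1996), 667--690.

\bibitem[HSW14]{HSW}
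H.-L.~Huang, A.~Schweizer and J.~T.-Y.~Wang, \emph{On the exponential local-global principle for meromorphic functions and algebraic functions}, arXiv:1404.0764.

\bibitem[Lan83]{Lang}
S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem[Mar96]{Marker}
D.~Marker, \emph{Model theory of differential fields}, in: Model theory of fields, Lecture Notes in Logic 5, Springer, 1996.

\bibitem[PP98]{PP}
D.~Pierce and A.~Pillay, \emph{A note on the axioms for differentially closed fields of characteristic zero}, J. Algebra \textbf{204} (1998), 108--115.

\bibitem[Pil04]{Pillay}
A.~Pillay, \emph{Mordell--Lang conjecture for function fields in characteristic zero, revisited}, Compos. Math. \textbf{140} (2004), 64--68.

\bibitem[PZ03]{PZ}
A.~Pillay and M.~Ziegler, \emph{Jet spaces of varieties over differential and difference fields}, Selecta Math. (N.S.) \textbf{9} (2003), 579--599.

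\bibitem[Poo06]{Poonen}
B.~Poonen, \emph{Heuristics for the Brauer--Manin obstruction for curves}, Experiment. Math. \textbf{15} (2006), 415--420.

\bibitem[PV10]{PV}
B.~Poonen and J.~F.~Voloch, \emph{The Brauer--Manin obstruction for subvarieties of abelian varieties over function fields}, Ann. of Math. (2) \textbf{171} (2010), 511--532.

\bibitem[Sch99]{Scharaschkin}
V.~Scharaschkin, \emph{Local-global problems and the Brauer--Manin obstruction}, Ph.D. thesis, University of Michigan, 1999.

\bibitem[Ser59]{Serre59}
J.-P.~Serre, \emph{Morphismes universels et vari\'et\'e d'Albanese}, S\'eminaire Chevalley \textbf{4} (1958/59), expos\'e 10.

\bibitem[Ser65]{Serre65}
J.-P.~Serre, \emph{Zeta and $L$ functions}, in: Arithmetical algebraic geometry, Harper \& Row, 1965, 82--92.

\bibitem[Ser71]{Serre71}
J.-P.~Serre, \emph{Sur les groupes de congruence des vari\'et\'es ab\'eliennes. II}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 731--737.

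\bibitem[Sko37]{Skolem}
Th.~Skolem, \emph{Anwendung exponentieller Kongruenzen zum Beweis der Unl\"osbarkeit gewisser diophantischer Gleichungen}, Avh. Norske Vid.-Akad. Oslo (1937), no.~12.

\bibitem[Sto07]{Stoll}
M.~Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory \textbf{1} (2007), 349--391.

\bibitem[Sun13]{Sun13}
C.-L.~Sun, \emph{Product of local points of subvarieties of almost isotrivial semi-abelian varieties over a global function field}, Int. Math. Res. Not. (2013), no.~19, 4477--4498.

\bibitem[Sun14]{Sun14}
C.-L.~Sun, \emph{Local-global principle of affine varieties over a subgroup of units in a function field}, Int. Math. Res. Not. (2014), no.~11, 3075--3095.

\bibitem[Wit08]{Wittenberg}
O.~Wittenberg, \emph{On Albanese torsors and the elementary obstruction}, Math. Ann. \textbf{340} (2008), 805--838.

\end{thebibliography}

\end{document}
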